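\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U^{(0)}}
\newcommand{\VV}{\mathcal V^{(1)}}
\newcommand{\m}{\mathbf m}
\newcommand{\um}{\underline{\mathbf m}}
\newcommand{\s}{\mathbf s}
\newcommand{\bj}{\mathbf j}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
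\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral asymptotics for non-reversible diffusions]{A short proof of the sharp spectral asymptotics for non-reversible metastable diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=-h\Delta+(U_0+h\nu)\cdot\nabla$ be the generator of a diffusion on $\R^d$ which preserves the measure $e^{-V/h}dx$, where $V$ is a confining Morse function. Le Peutrec and Michel proved that, for generic $V$, the small eigenvalues of $L$ obey Eyring--Kramers formulas as $h\to0$. We give a short proof of their theorem, with the same hypotheses and the same remainder. The small eigenvalues are the zeros of one determinant, written directly in terms of quasimodes, and a single Rouch\'e estimate locates them on all exponential scales at once. Each quasimode is a truncated error function of one globally defined smooth function.
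\end{abstract}

\noindent\textbf{MSC 2020:} 60J60, 35P15, 81Q12, 81Q20.\\
\textbf{Keywords:} Non-reversible diffusions, Metastability, Eyring--Kramers formulas, Weinstein--Aronszajn determinant.

\tableofcontents

\section{Introduction}

\subsection{Setting and motivation}

Let $d\ge2$, let $U_0,\nu$ be smooth real vector fields on $\R^d$, and put $U_h=U_0+h\nu$ for $h\in(0,1]$. At low temperature, the relaxation of the diffusion
$$dX_t=-U_h(X_t)\,dt+\sqrt{2h}\,dB_t$$
is governed by the exponentially small eigenvalues of $L=-h\Delta+U_h\cdot\nabla$. Le Peutrec and Michel \cite[Theorem~1.9]{LM} computed these eigenvalues when the invariant measure is Gibbsian. The purpose of this note is to give a simpler proof of their result. Assumptions~\ref{a1} to~\ref{a4} below are theirs.

\begin{assumption}\label{a1}
There is a smooth $V:\R^d\to\R$ such that $\div\big((h\nabla+U_h)e^{-V/h}\big)=0$ for all $h\in(0,1]$.
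\end{assumption}

With $b:=U_0-\nabla V$ and $b_h:=b+h\nu$, this says that $\div(b_he^{-V/h})=0$. Identifying powers of $h$ gives in particular $b\cdot\nabla V=0$. We write
$$L_0:=-h\Delta+\nabla V\cdot\nabla,\qquad L_\pm:=L_0\pm b_h\cdot\nabla,\qquad L=L_+ .$$
In the notation of \cite{LM}, $L_\pm=L_{V,\pm b,\pm\nu}$.

\subsection{Preliminary analysis}

\begin{assumption}\label{a2}
The function $V$ is bounded from below. There are $C>0$ and a compact set $\mathcal K$ such that
$$|\nabla V|\ge\frac1C\quad\text{and}\quad|\Hess V|\le C|\nabla V|^2\quad\text{on }\R^d\setminus\mathcal K,$$
and $|b|+|\nu|\le C(1+|\nabla V|)$ on $\R^d$.
\end{assumption}

Following the unit speed gradient descent from $x$, one finds $V(x)\ge\inf V+\dist(x,\mathcal K)/C$. Hence the sublevel sets of $V$ are bounded and $e^{-V/h}$ is integrable. We work in $\HH:=L^2(\R^d,e^{-V/h}dx)$, with scalar product $\lp\cdot,\cdot\rp$ and norm $\|\cdot\|$; normalizing the measure would not affect any spectrum. For smooth $u,v$, one of which has compact support, integration by parts gives
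\begin{equation}\label{ibp}
\lp L_\pm u,v\rp=h\lp\nabla u,\nabla v\rp\pm\lp b_h\cdot\nabla u,v\rp=\lp u,L_\mp v\rp .
\end{equation}
In particular,
\begin{equation}\label{real}
\Re\lp L_\pm u,u\rp=\lp L_0u,u\rp=h\|\nabla u\|^2\qquad\text{for }u\in\Cc(\R^d).
\end{equation}
From now on, $L_0$ and $L_\pm$ denote the closures in $\HH$ of these operators defined on $\Cc=\Cc(\R^d)$. The next statement is proved in Section~\ref{s.real}.

\begin{proposition}\label{p.real}
Under Assumptions~\ref{a1} and~\ref{a2} and for $h$ small enough, $L_\pm$ are maximal accretive, $L_\pm^*=L_\mp$, and $L_0$ is self-adjoint. The constants belong to the kernels of these three operators.
\end{proposition}

\subsection{Morse-type hypotheses and labelling of the minima}

\begin{assumption}\label{a3}
All the critical points of $V$ are non-degenerate.
\end{assumption}

There are then finitely many of them. Let $\UU$ be the set of local minima and $n_0$ its cardinality. Critical points of index one are called saddle points. The operator $hL_0$ is unitarily equivalent to the Witten Laplacian of $V/2$, for which the following fact is classical \cite{HS,HKN}; see also \cite{MZ}.

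\begin{proposition}\label{p.witten}
Under Assumptions~\ref{a2} and~\ref{a3}, there is $\epsilon_0>0$ such that, for $h$ small enough, the spectral projector $\Pi$ of $L_0$ associated with $[0,\epsilon_0]$ has rank $n_0$.
\end{proposition}

This result on the reversible operator defines the constant $\epsilon_0$ in the main theorem, here as in \cite{LM}. It is the only result of semiclassical spectral theory that we use.

Near a saddle point $\s$, the set $\{V<V(\s)\}$ has two local components. One calls $\s$ \emph{separating} if they lie in different connected components of $\{V<V(\s)\}$. Let $\VV$ be the set of separating saddle points, let $\sigma_2>\dots>\sigma_N$ be the values of $V$ on $\VV$, and put $\sigma_1=+\infty$. The minima are labelled as follows. For $i=1,\dots,N$ in turn, consider each component $E$ of $\{V<\sigma_i\}$ which contains no minimum labelled at an earlier step. Choose a global minimum $\m$ of $V|_E$ and set
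$$E(\m):=E,\quad\bsigma(\m):=\sigma_i,\quad\bj(\m):=\partial E\cap\VV,\quad S(\m):=\sigma_i-V(\m).$$
The first step labels a global minimum $\um$, with $E(\um)=\R^d$. Each local minimum is labelled exactly once, and $\bj(\m)\ne\emptyset$ for $\m\ne\um$ (see \cite[Section~4]{HHS}, where this labelling was introduced).

\begin{assumption}\label{a4}
\emph{i)} Each $\m\in\UU$ is the only global minimum of $V|_{E(\m)}$.
\emph{ii)} The sets $\bj(\m)$, $\m\in\UU$, are pairwise disjoint.
\end{assumption}

\subsection{Main result and comments}

The prefactors involve the following lemma, which is known \cite{LaSe,LMS,LM} and is reproved in Section~\ref{s.geo}.

\begin{lemma}\label{l.mu}
Let $\s$ be a saddle point, $H:=\Hess V(\s)$, and let $B$ be the Jacobian matrix of $b$ at $\s$.
\begin{enumerate}
\item[i)] One has $b(\s)=0$. The matrix $H+B^T$ has exactly one negative eigenvalue $\mu=\mu(\s)$, and its eigenspace is spanned by a real unit vector $\xi=\xi(\s)$.
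\item[ii)] One has $\xi\cdot H^{-1}\xi=1/\mu$. The matrix $H+2|\mu|\xi\xi^T$ is positive definite, with determinant $|\det H|$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Le Peutrec--Michel]\label{t.main}
Let Assumptions~\ref{a1} to~\ref{a4} hold, let $\epsilon_0$ be as in Proposition~\ref{p.witten}, and let $\epsilon_1\in(0,\epsilon_0)$. For $h$ small enough, the spectrum of $L$ in $\{\Re z<\epsilon_1\}$ consists of $n_0$ eigenvalues $\lambda(\m,h)$, $\m\in\UU$, counted with algebraic multiplicity. One has $\lambda(\um,h)=0$ and, for $\m\ne\um$,
$$\lambda(\m,h)=\zeta(\m)\,e^{-S(\m)/h}\big(1+\OO(\sqrt h)\big),$$
where
$$\zeta(\m):=\frac{(\det\Hess V(\m))^{1/2}}{2\pi}\sum_{\s\in\bj(\m)}\frac{|\mu(\s)|}{|\det\Hess V(\s)|^{1/2}}\,.$$
The spectrum of $L^*=L_-$ in the same half-plane consists of the $\overline{\lambda(\m,h)}$.
\end{theorem}

Let us compare our argument with earlier ones. The reversible case goes back to \cite{BGK,HKN}, and supersymmetric kinetic operators were treated in \cite{HHS}. The proof in \cite{LM} first counts the small eigenvalues and bounds the resolvent, through a Grushin problem built on the eigenfunctions of $L_0$. It then constructs quasimodes, projects them onto the spectral subspace of $L$, and orthonormalizes them in a prescribed order. The resulting matrix is analysed by a theorem on graded matrices \cite[Theorem~A.4]{LM}, proved by induction on the number of exponential scales. Bony, Le Peutrec and Michel \cite{BLM} extended this scheme to hypoelliptic operators, under other conditions at infinity, and obtained complete expansions; see \cite{No,De} for further kinetic models. Potential theory gives the corresponding laws for transition times \cite{BEGK,LMS,LeSe}, recently also without a Gibbs measure \cite{Ne}.

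We make two changes. The main one is to add to $L$ a rank $n_0$ operator built on the quasimodes themselves, which makes it coercive. An exact identity (Proposition~\ref{p.det}) then describes the spectrum in the whole half-plane as the zero set of one $n_0\times n_0$ determinant. After a scaling which depends on the spectral parameter, this determinant is uniformly close to the product of its expected diagonal entries. This gives the number of eigenvalues and their asymptotics together. The preliminary Grushin problem, the projection of the quasimodes, the orthonormalization and the induction on scales all disappear.

The second change concerns the quasimodes. Instead of cutting sublevel sets into pieces, we extend the linear reaction coordinates at the saddle points to one function $\ell$ on $\R^d$, by a partition of unity (Lemma~\ref{l.ell}). The quasimode is a function of $\ell$ alone, and the estimates on its derivatives are Laplace integrals with the single phase $V+\ell^2$.

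The tools are not new. The error function profile comes from \cite{BEGK}, the direction $\xi(\s)$ from \cite{LaSe,LMS}, and the truncated profile from \cite{DL,LM}. Composing this profile with a smooth function is done near the saddle points in \cite{BLM}. The estimates of Proposition~\ref{p.qm}, and the idea of compensating a poor bound for $L^*$ by a good one for $L$, are due to \cite{LM}. Our determinant is the Weinstein--Aronszajn determinant \cite[Chapter~IV, \S6]{Ka}, a relative of the Schur complement \cite{SZ}. It plays the role that Kato--Temple type inequalities have for reversible double wells, as in \cite{BDG}. Symmetric diagonal scaling is a standard way to locate eigenvalues with relative accuracy \cite{BD}. We have not found this combination in the literature on metastability.

\section{General spectral estimates}

\subsection{Proof of Proposition~\ref{p.real}}\label{s.real}

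We use the usual cutoff argument, as in \cite{LM}. For real $u\in\Cc$, put $\|u\|_1^2:=h\|\nabla u\|^2+\|u\|^2$. Integration by parts gives
$$\big\|u\nabla V\big\|^2=h\int\big(u^2\Delta V+2u\,\nabla u\cdot\nabla V\big)e^{-V/h}dx .$$
Since $|\Delta V|\le C(1+|\nabla V|^2)$, we get $\|u\nabla V\|\le C\|u\|_1$ for small $h$, and hence $\|u\,b_h\|\le C\|u\|_1$.

Let $f\in\HH$ be orthogonal to $(L_\pm+1)\Cc$. We may take $f$ real. It solves $(L_\mp+1)f=0$ in the sense of distributions, so it is smooth by ellipticity. Let $\theta_k=\theta(\cdot/k)$, where $\theta\in\Cc$ is real and equals $1$ near $0$. Testing the equation against $\theta_k^2f$ and using \eqref{ibp},
$$\|\theta_kf\|_1^2=h\|f\nabla\theta_k\|^2\mp\lp f\nabla\theta_k,\theta_kf\,b_h\rp\le\frac C{k^2}\|f\|^2+\frac Ck\|f\|\,\|\theta_kf\|_1 .$$
Thus $\|\theta_kf\|\le C\|f\|/k$, and $f=0$. With \eqref{real}, this shows that $L_\pm$ is maximal accretive.

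By \eqref{ibp}, $L_\mp\subset L_\pm^*$. Equality holds because $L_\mp+1$ is onto and $L_\pm^*+1$ is injective. Taking $v=1$ in \eqref{ibp} gives $1\in\ker L_\pm^*$. The statements on $L_0$ are the case $b=\nu=0$.\qed

\subsection{Reduction to a determinant}

Fix $\epsilon_1\in(0,\epsilon_0)$ and put $\PP:=\{\Re z<\epsilon_1\}$. Let $\varphi_1,\dots,\varphi_{n_0}$ be $h$-dependent functions, each constant or in $\Cc$. Define $\Phi:\C^{n_0}\to\HH$ by $\Phi c=\sum_jc_j\varphi_j$, and set
$$G:=\Phi^*\Phi=\big(\lp\varphi_k,\varphi_j\rp\big)_{j,k},\qquad Q:=\Phi^*L\Phi=\big(\lp L\varphi_k,\varphi_j\rp\big)_{j,k}.$$

\begin{proposition}\label{p.det}
Let Assumptions~\ref{a1} to~\ref{a3} hold, and suppose that $G\to I$ and $Q\to0$ as $h\to0$. For $h$ small enough, there is a holomorphic matrix $X(z)$ on $\PP$ with
\begin{equation}\label{X}
|X_{jk}(z)|\le\frac2{\epsilon_0-\epsilon_1}\,\|L\varphi_k\|\,\|L^*\varphi_j\|
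\end{equation}
and the following property. The set $\Sp(L)\cap\PP$ is discrete and consists of the zeros of $\det M$, where
\begin{equation}\label{M}
M(z):=Q-zG+\frac{z^2}{\epsilon_0}I-X(z).
\end{equation}
Each zero is an eigenvalue whose algebraic multiplicity is the order of the zero.
\end{proposition}

\begin{proof}
\emph{Step 1: a coercive perturbation.} For $u$ constant or in $\Cc$, \eqref{real} and the spectral theorem give
\begin{equation}\label{gap}
\Re\lp L_\pm u,u\rp\ge\epsilon_0\|(1-\Pi)u\|^2 .
\end{equation}
Applied to the $\varphi_j$, this yields $\Phi=\Pi\Phi+o(1)$ in norm, so $(\Pi\Phi)^*(\Pi\Phi)=I+o(1)$. As $\Pi\Phi$ maps $\C^{n_0}$ into the range of $\Pi$, which has dimension $n_0$, it follows that $(\Pi\Phi)(\Pi\Phi)^*=\Pi+o(1)$. Hence $\Phi\Phi^*=\Pi+o(1)$. Put
$$A:=L+\epsilon_0\Phi\Phi^*,\qquad\epsilon_2:=\frac{\epsilon_0+\epsilon_1}2 .$$
By \eqref{gap} and for small $h$, both $\Re\lp Au,u\rp$ and $\Re\lp A^*u,u\rp$ are at least $\epsilon_2\|u\|^2$ on $\Cc$, which is a core for $A$ and for $A^*$. Therefore $R=R(z):=(A-z)^{-1}$ exists on $\PP$, and $\|R(z)\|\le(\epsilon_2-\Re z)^{-1}$.

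\smallskip
\emph{Step 2: the Weinstein--Aronszajn formula.} We recall the argument. Let $W(z):=I-\epsilon_0\Phi^*R\Phi$. Since $W(z)\to I$ as $z\to-\infty$, the zeros of $\det W$ in $\PP$ are isolated. Away from them, $L-z=(A-z)-\epsilon_0\Phi\Phi^*$ has the inverse
$$(L-z)^{-1}=R+\epsilon_0R\Phi\,W^{-1}\Phi^*R .$$
Integrate this over a small circle around a zero $z_0$. The holomorphic term $R$ drops out, so the Riesz projector of $L$ at $z_0$ is of trace class. As $W'=-\epsilon_0\Phi^*R^2\Phi$, its rank is
$$-\frac{\epsilon_0}{2\pi i}\oint\tr\big(R\Phi W^{-1}\Phi^*R\big)dz=\frac1{2\pi i}\oint\tr\big(W^{-1}W'\big)dz,$$
which is the order of $z_0$ as a zero of $\det W$.

\smallskip
\emph{Step 3: computation of $W$.} The matrix $T:=\epsilon_0G-z$ is invertible on $\PP$ for small $h$, since $G\to I$. One has $(A-z)\Phi=L\Phi+\Phi T$ and, on the domain of $L$, $\Phi^*(A-z)=(L^*\Phi)^*+T\Phi^*$. In other words,
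$$R\Phi T=\Phi-RL\Phi,\qquad T\Phi^*R=\Phi^*-(L^*\Phi)^*R .$$
Set $X(z):=(L^*\Phi)^*R\,L\Phi$. Its entries are $\lp RL\varphi_k,L^*\varphi_j\rp$, which gives \eqref{X}. Using the two identities in turn,
$$T\Phi^*R\Phi T=TG-T\Phi^*R\,L\Phi=TG-Q+X .$$
Consequently $TWT=T(T-\epsilon_0G)+\epsilon_0(Q-X)=\epsilon_0M$. So $\det W$ and $\det M$ have the same zeros in $\PP$, with the same orders.
\end{proof}

\section{Geometric preparation}\label{s.geo}

\begin{proof}[Proof of Lemma~\ref{l.mu}]
Expand $b\cdot\nabla V=0$ at $\s$. The first order gives $b(\s)=0$, and the second shows that $HB$ is antisymmetric. So $J:=BH^{-1}$ is antisymmetric and $H+B^T=H(I-J)$. Since $\det(I-J)>0>\det H$, the real matrix $H+B^T$ has a negative eigenvalue.

Let $\xi,\xi'$ be real unit eigenvectors with negative eigenvalues $\mu,\mu'$. From $\mu H^{-1}\xi=(I-J)\xi$ and the same relation for $\xi'$, we get
$$(\mu+\mu')\,\xi\cdot H^{-1}\xi'=2\,\xi\cdot\xi' .$$
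The case $\xi'=\xi$ gives $\xi\cdot H^{-1}\xi=1/\mu$. If $\xi$ and $\xi'$ were independent, we would have $|\xi\cdot H^{-1}\xi'|<2/|\mu+\mu'|\le(\mu\mu')^{-1/2}$. Then $H^{-1}$ would be negative definite on their span, whereas it has index one. This proves i).

The vector $v:=H^{-1}\xi$ satisfies $v\cdot Hv=v\cdot\xi=1/\mu<0$. Its $H$-orthogonal complement is $\xi^\perp$, on which $H$ is therefore positive definite. In the splitting $\R v\oplus\xi^\perp$, the quadratic forms $H$ and $H+2|\mu|\xi\xi^T$ are both block diagonal and have the same second block. Their values at $v$ are $1/\mu$ and $1/\mu+2/|\mu|=-1/\mu$. This proves ii).
\end{proof}

For a saddle point $\s$, put $\ell_\s(x):=|\mu(\s)|^{1/2}\,\xi(\s)\cdot(x-\s)$. By Lemma~\ref{l.mu}, $V+\ell_\s^2$ has a non-degenerate local minimum at $\s$, and
\begin{equation}\label{hess}
\det\Hess(V+\ell_\s^2)(\s)=|\det\Hess V(\s)|,\qquad|\nabla\ell_\s|^2=|\mu(\s)| .
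\end{equation}
Moreover, the linear part of $(\nabla V+b)\cdot\nabla\ell_\s$ at $\s$ is $\mu(\s)\ell_\s$, so that
\begin{equation}\label{eik}
(\nabla V+b)\cdot\nabla\ell_\s+\ell_\s|\nabla\ell_\s|^2=\OO(|x-\s|^2).
\end{equation}
The next lemma contains all that we need about sublevel sets.

\begin{lemma}\label{l.wells}
Let $\m\ne\um$, $E=E(\m)$ and $\sigma=\bsigma(\m)$.
\begin{enumerate}
\item[i)] Each $x\in\partial E\setminus\bj(\m)$ has a neighbourhood $O$ with $O\cap\{V\le\sigma\}\subset\overline E$.
\item[ii)] Let $\s\in\bj(\m)$. For one choice of the sign of $\xi(\s)$ and any small enough neighbourhood $O$ of $\s$, one has $\ell_\s>0$ on $(O\cap\overline E)\setminus\{\s\}$ and $\ell_\s<0$ on $(O\cap\{V\le\sigma\})\setminus\overline E$.
\item[iii)] Under Assumption~\ref{a4}, if $\m'\ne\m$ and $\bsigma(\m')\le\sigma$, then $\overline{E(\m')}$ is either disjoint from $\overline E$ or contained in $E$.
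\end{enumerate}
\end{lemma}

\begin{proof}
A point $x\in\partial E$ satisfies $V(x)=\sigma$ and is not a local minimum. By the implicit function theorem or the Morse lemma, there are coordinates $y=(y_1,y')$ centred at $x$ in which $V-\sigma$ equals $y_1$ or $-\sum_{i\le k}y_i^2+\sum_{i>k}y_i^2$, with $k\ge1$. Let $O$ be a small ball in these coordinates. The set $O\cap\{V<\sigma\}$ is dense in $O\cap\{V\le\sigma\}$. It is connected unless $x$ is a saddle point, in which case its components are $O\cap\{\pm y_1>|y'|\}$. At least one component lies in $E$, and all of them do if $x\notin\bj(\m)$. This gives i).

If $x=\s\in\bj(\m)$, exactly one component lies in $E$ and the other does not meet $E$. The two sets in ii) are then the two connected half-cones $O\cap\{\pm y_1\ge|y'|\}\setminus\{\s\}$. The function $\ell_\s$ does not vanish on them, because $V+\ell_\s^2>\sigma$ on $O\setminus\{\s\}$. It takes both signs on their union, namely at $\s\pm tH^{-1}\xi$ for small $t>0$, by Lemma~\ref{l.mu}~ii). This gives ii).

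If $\bsigma(\m')<\sigma$, the connected set $\overline{E(\m')}$ lies in one component of the open set $\{V<\sigma\}$, and iii) follows. If $\bsigma(\m')=\sigma$, then $E$ and $E(\m')$ are distinct components of $\{V<\sigma\}$. By i), applied to $\m$ and to $\m'$, their closures can only meet in $\bj(\m)\cap\bj(\m')$, which is empty.
\end{proof}

\section{Spectral analysis in the generic case}

Assumptions~\ref{a1} to~\ref{a4} hold throughout this section.

\subsection{Construction of the quasimodes}

Put $\Omega(\um):=\R^d$. For $\m\ne\um$, let $\Omega(\m)$ be the open $\delta$-neighbourhood of the compact set $\overline{E(\m)}$. By Assumption~\ref{a4}~i) and Lemma~\ref{l.wells}~iii), we can fix $\delta>0$ so small that
\begin{equation}\label{om1}
V>V(\m)\quad\text{on }\overline{\Omega(\m)}\setminus\{\m\},
\end{equation}
and so that any two distinct minima can be named $\m,\m'$ in such a way that
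\begin{equation}\label{om2}
\Omega(\m)\cap\Omega(\m')=\emptyset\qquad\text{or}\qquad\overline{\Omega(\m')}\subset E(\m).
\end{equation}
For $\s\in\bj(\m)$, we orient $\xi(\s)$ as in Lemma~\ref{l.wells}~ii).

\begin{lemma}\label{l.ell}
Let $\m\ne\um$. There are a smooth function $\ell:\R^d\to\R$ and $\rho\in(0,1)$, both independent of $h$, such that:
\begin{enumerate}
\item[i)] $\ell=\ell_\s$ near each $\s\in\bj(\m)$, and $\ell=-1$ outside $\Omega(\m)$;
\item[ii)] $V+\ell^2>\bsigma(\m)$ on $\{|\ell|\le\rho\}\setminus\bj(\m)$;
\item[iii)] $\ell>\rho$ at $\m$ and on each $\overline{\Omega(\m')}$ contained in $E(\m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E(\m)$ and $\sigma=\bsigma(\m)$. By Lemma~\ref{l.wells}~i), the set
$$F:=\big(\{V\le\sigma\}\setminus\overline E\big)\cup\bj(\m)\cup\big(\R^d\setminus\Omega(\m)\big)$$
is closed, and $F\cap\overline E=\bj(\m)$. Choose pairwise disjoint open neighbourhoods $O_\s\subset\Omega(\m)$ of the points $\s\in\bj(\m)$, as in Lemma~\ref{l.wells}~ii). The open sets $\R^d\setminus F$, $\R^d\setminus\overline E$ and $O_\s$ cover $\R^d$. Let $\theta_+,\theta_-,\theta_\s$ be a smooth partition of unity subordinate to this cover, in this order, and set
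$$\ell:=\theta_+-\theta_-+\sum_{\s\in\bj(\m)}\theta_\s\,\ell_\s .$$
A point $\s\in\bj(\m)$ belongs to no set of the cover but $O_\s$, and a point outside $\Omega(\m)$ belongs only to $\R^d\setminus\overline E$. This gives i).

On $\overline E\setminus\bj(\m)$ we have $\theta_-=0$, so $\ell$ is a convex combination of positive numbers. On $\{V\le\sigma\}\setminus\overline E$ we have $\theta_+=0$, so $\ell$ is a convex combination of negative numbers. Thus $\ell>0$ on $E$, and $\ell$ does not vanish on $\{V\le\sigma\}\setminus\bj(\m)$.

By i), $\bj(\m)$ has an open neighbourhood $O$ such that $V+\ell^2>\sigma$ on $O\setminus\bj(\m)$. Take $\rho\in(0,1)$ smaller than the minimum of $|\ell|$ on the compact set $\{V\le\sigma\}\setminus O$ and on the finitely many compact subsets of $E$ listed in iii). Then ii) and iii) hold.
\end{proof}

\begin{definition}
Put $\psi_{\um}:=1$. For $\m\ne\um$, take $\ell,\rho$ from Lemma~\ref{l.ell}, fix $\chi\in\Cc((-\rho,\rho);[0,1])$ equal to $1$ near $0$, and put
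$$\psi_\m(x):=c_h\int_{-\infty}^{\ell(x)}\chi(t)e^{-t^2/2h}\,dt,\qquad c_h^{-1}:=\int_\R\chi(t)e^{-t^2/2h}\,dt .$$
The quasimodes are the functions $\varphi_\m:=\psi_\m/\|\psi_\m\|$, $\m\in\UU$.
\end{definition}

One has $c_h=(2\pi h)^{-1/2}(1+\OO(h))$ and $0\le\psi_\m\le1$. For $\m\ne\um$, the function $\psi_\m$ belongs to $\Cc(\Omega(\m))$. For every $\m$, it equals $1$ near $\m$, and on $\Omega(\m')$ whenever $\overline{\Omega(\m')}\subset E(\m)$.

\subsection{Estimates on the quasimodes}

Set $\lambda_{\um}:=0$, and $\lambda_\m:=\zeta(\m)e^{-S(\m)/h}$ for $\m\ne\um$.

\begin{proposition}\label{p.qm}
There is $c>0$ such that, for all $\m,\m'\in\UU$,
\begin{gather}
\lp\varphi_\m,\varphi_{\m'}\rp=\delta_{\m\m'}+\OO(e^{-c/h}),\label{q1}\\
\lp L\varphi_\m,\varphi_{\m'}\rp=\delta_{\m\m'}\,\lambda_\m\,(1+\OO(h)),\label{q2}\\
\|L\varphi_\m\|^2=\OO(h\lambda_\m),\qquad\|L^*\varphi_\m\|^2=\OO(\lambda_\m).\label{q3}
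\end{gather}
\end{proposition}

\begin{proof}
For $\m\ne\um$, \eqref{om1} and the Laplace method give
\begin{equation}\label{norm}
\|\psi_\m\|^2=\frac{(2\pi h)^{d/2}\,e^{-V(\m)/h}}{(\det\Hess V(\m))^{1/2}}\,(1+\OO(h)).
\end{equation}
For $\um$ we only need the evident bound $\|\psi_{\um}\|^2\ge C^{-1}h^{d/2}e^{-V(\um)/h}$.

\smallskip
\emph{Off-diagonal terms.} In the first case of \eqref{om2}, the supports are disjoint and all the products vanish. In the second case, $\psi_\m=1$ on $\Omega(\m')$, so $L\psi_\m$ and $L^*\psi_\m$ vanish on the support of $\psi_{\m'}$. Hence $\lp L\psi_\m,\psi_{\m'}\rp=\lp L\psi_{\m'},\psi_\m\rp=0$. Moreover $0\le\lp\psi_\m,\psi_{\m'}\rp\le Ce^{-V(\m')/h}$ by \eqref{om1}, and so
$$\lp\varphi_\m,\varphi_{\m'}\rp=\OO\big(h^{-d/2}e^{-(V(\m')-V(\m))/2h}\big).$$
Since $V(\m')>V(\m)$ by Assumption~\ref{a4}~i), this proves \eqref{q1}.

\smallskip
\emph{Diagonal terms.} As $L_\pm1=0$, we may assume $\m\ne\um$. Differentiation gives
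$$\nabla\psi_\m=c_h\,e^{-\ell^2/2h}\chi(\ell)\nabla\ell,\qquad L_\pm\psi_\m=c_h\,e^{-\ell^2/2h}(p_\pm+hq_\pm),$$
where
\begin{align*}
p_\pm&:=\chi(\ell)\big((\nabla V\pm b)\cdot\nabla\ell+\ell|\nabla\ell|^2\big),\\
q_\pm&:=\chi(\ell)\big(\pm\nu\cdot\nabla\ell-\Delta\ell\big)-\chi'(\ell)|\nabla\ell|^2 .
\end{align*}
These amplitudes do not depend on $h$ and are supported in the compact set $\{|\ell|\le\rho\}$. By Lemma~\ref{l.ell}, the minimum of $V+\ell^2$ on this set is $\sigma=\bsigma(\m)$. It is attained exactly at the points of $\bj(\m)$, which are interior and non-degenerate. By \eqref{real}, \eqref{hess} and the Laplace method,
\begin{align*}
\lp L\psi_\m,\psi_\m\rp&=hc_h^2\int\chi(\ell)^2|\nabla\ell|^2e^{-(V+\ell^2)/h}dx\\
&=\frac{(2\pi h)^{d/2}e^{-\sigma/h}}{2\pi}\sum_{\s\in\bj(\m)}\frac{|\mu(\s)|}{|\det\Hess V(\s)|^{1/2}}\,(1+\OO(h)).
\end{align*}
Dividing by \eqref{norm} proves \eqref{q2}.

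Near $\s\in\bj(\m)$, we have $p_+=\OO(|x-\s|^2)$ by \eqref{eik}. We also have $p_-=\OO(|x-\s|)$, since $\nabla V$, $b$ and $\ell$ vanish at $\s$. In a Laplace integral, each factor $|x-\s|$ contributes $\OO(\sqrt h)$. Therefore
$$\|L_\pm\psi_\m\|^2=c_h^2\int(p_\pm+hq_\pm)^2e^{-(V+\ell^2)/h}dx$$
is $\OO(h^{d/2+1}e^{-\sigma/h})$ for $L_+$ and $\OO(h^{d/2}e^{-\sigma/h})$ for $L_-$. Dividing by \eqref{norm} proves \eqref{q3}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Number the minima $1,\dots,n_0$ in any order. By Proposition~\ref{p.qm}, the quasimodes satisfy the hypotheses of Proposition~\ref{p.det}. Put $\Lambda:=\diag(\lambda_j)$ and $\omega(z):=1-z/\epsilon_0$, so that $|\omega|\ge1-\epsilon_1/\epsilon_0$ on $\PP$. Then \eqref{M} reads
$$M(z)=\omega(z)(\Lambda-z)+Y(z),\qquad Y(z):=(Q-\Lambda)-X(z)-z(G-I)+\frac z{\epsilon_0}\Lambda .$$
By \eqref{X}, \eqref{q2} and \eqref{q3}, the $(j,k)$ entries of $Q-\Lambda$ and $X$ are $\OO(\sqrt{h\lambda_j\lambda_k})$. The matrices $G-I$ and $\Lambda$ are exponentially small. Hence, uniformly for $z\in\PP$,
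\begin{equation}\label{Y}
|Y_{jk}(z)|\le C\sqrt h\,\big(\sqrt{\lambda_j\lambda_k}+|z|\big)\le C\sqrt h\,\sqrt{(\lambda_j+|z|)(\lambda_k+|z|)} .
\end{equation}

For a constant $K>0$ to be chosen, consider the closed disks
$$D_j:=\big\{|z-\lambda_j|\le K\sqrt h\,\lambda_j\big\}.$$
The disk associated with $\um$ is the point $0$. Let $z\in\PP$ lie outside all the $D_j$. When $K\sqrt h\le1$,
$$\lambda_j+|z|\le2\lambda_j+|z-\lambda_j|\le\frac3{K\sqrt h}\,|z-\lambda_j| ,$$
and \eqref{Y} gives $|Y_{jk}(z)|\le3CK^{-1}\sqrt{|z-\lambda_j|\,|z-\lambda_k|}$. For each $j$, divide the $j$-th row and the $j$-th column of $M(z)$ by the same square root of $\omega(z)(\lambda_j-z)$. The result is $I+\OO(K^{-1})$, uniformly in $z$ and $h$. We can thus fix $K$ such that, for small $h$,
\begin{equation}\label{rouche}
\bigg|\frac{\det M(z)}{\omega(z)^{n_0}\prod_j(\lambda_j-z)}-1\bigg|\le\frac12\qquad\text{for all }z\in\PP\setminus\bigcup_jD_j .
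\end{equation}
In particular, $L$ has no spectrum in $\PP$ outside the disks.

The ratio of two non-zero $\lambda_j$'s is either identically $1$ or has a limit in $[0,+\infty]\setminus\{1\}$ as $h\to0$. So, for small $h$, any two disks are equal or disjoint, and all of them lie in $\PP$. Apply Rouch\'e's theorem to \eqref{rouche} on a circle slightly larger than $D_j$. It shows that $\det M$ has exactly $\#\{k:\lambda_k=\lambda_j\}$ zeros in $D_j$. By Proposition~\ref{p.det}, the spectrum of $L$ in $\PP$ therefore consists of $n_0$ eigenvalues, counted with algebraic multiplicity, which can be labelled so that
$$|\lambda(\m,h)-\lambda_\m|\le K\sqrt h\,\lambda_\m\qquad\text{for all }\m\in\UU .$$
This is the announced formula, including $\lambda(\um,h)=0$. The last statement of the theorem follows from $L_-=L^*$.\qed

\begin{remark}
Proposition~\ref{p.det} also gives the number of small eigenvalues without Assumption~\ref{a4}, a result contained in \cite[Theorem~1.3]{LM}. Take for $\varphi_\m$ a normalized fixed cutoff function, equal to a constant near $\m$ and with small support. Then $G=I$ and $\|L_\pm\varphi_\m\|=\OO(e^{-c/h})$, so $M(z)=-z\omega(z)I+\OO(e^{-c/h})$ on $\PP$. By Rouch\'e's theorem, $L$ has exactly $n_0$ eigenvalues in $\PP$, and they are $\OO(e^{-c/h})$.
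\end{remark}

\end{document}
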